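\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
\textbf{TRANSFINITE CHAIN RULES FOR LINEAR OPENNESS.}

\textbf{APPLICATIONS TO LIPSCHITZ QUOTIENTS OF $\ell_\infty$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small\textbf{Abstract:} We prove a chain rule for the linear openness of transfinite compositions with values in an injective metric space. It follows that a Banach space containing $\ell_1(\kappa)$, with $\kappa$ uncountable, has every complete length space of density at most $\kappa$ as a Lipschitz quotient. In particular, $c_0$ is a Lipschitz quotient of $\ell_\infty$, which answers a question left open by the separable theory of Johnson, Lindenstrauss, Preiss and Schechtman. The quotient map can be chosen to send every open ball onto an open ball of the same radius or, alternatively, to be a retraction. We also determine all the metric spaces which are Lipschitz quotients of $\ell_\infty$.}

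\section{Introduction}

By the Open Mapping Principle, a bounded linear surjection between Banach spaces is open at a linear rate. The theorems of Lyusternik \cite{Lyu} and Graves \cite{Gra} pass this property from a derivative to a nonlinear map. Their proofs rest on a process of successive corrections which was later understood to be purely metric (see Ioffe \cite{Iof}). One can also ask the opposite question: if some Lipschitz map from $X$ to $Y$ is open at a linear rate, must there be a linear one?

Such maps are called Lipschitz quotient maps. Their systematic study in Banach spaces was started by Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS}, who found positive answers, for instance when $X$ is a Hilbert space. In the other direction, Johnson, Lindenstrauss, Preiss and Schechtman \cite{JLPS} proved that a \emph{separable} Banach space containing $\ell_1$ has every separable complete geodesic space as a Lipschitz quotient. Their construction goes through metric trees. It was recently revisited, for separable metric spaces, by Kaasik and Quilis \cite{KQ}.

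That theorem extends at once to a space having a separable linear quotient which contains $\ell_1$. However, this does not reach $\ell_\infty$, all of whose separable linear quotients are reflexive, by a theorem of Grothendieck \cite{Gro}. The test case is the following question, which has circulated since \cite{BJLPS} and \cite{JLPS} (see also the collection \cite{GMZ}) and to which we know of no answer in the literature:
\begin{center}
\emph{Is $c_0$ a Lipschitz quotient of $\ell_\infty$?}
\end{center}
Lindenstrauss \cite{Lin} constructed a Lipschitz retraction of $\ell_\infty$ onto $c_0$, but his map is not open.

Our aim is to give an affirmative answer, with the best possible constants. More generally, we prove that if $X$ contains $\ell_1(\kappa)$ for an uncountable $\kappa$, then every complete length space of density at most $\kappa$ is a Lipschitz quotient of $X$. There is no restriction on the density of $X$, and no set-theoretic hypothesis beyond ZFC.

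Our chain rule resembles that of Durea and Strugariu \cite{DS}, whose Lyusternik--Graves case we use, in global form, for the open retraction. They obtain the openness of a composition $G(F_1(x),F_2(x))$ between metric spaces by a Lyusternik iteration, assuming that $G$ is open in one variable and Lipschitz in the other. Their rate has the form $LC-MD$, where the loss $MD$ occurs because a correction made through the first variable disturbs the second. We compose uncountably many outer maps of this kind. Each point of $X$ will involve only a proper initial segment of the chain, so a correction can always be made through a later link, with no loss at all. As in \cite{DS}, the target needs no linear structure; here the outer maps act on a tree.

Several ingredients are borrowed. The use of trees as intermediate targets, and of their extension property, comes from \cite{JLPS}. Directions along which the norm adds up are the theme of octahedral norms (Godefroy \cite{God}; for uncountable cardinals, see \cite{AMR}). Sending an $\ell_1$-basis to the Rademacher functions in an $L_\infty$-space is a device going back to Pe\l czy\'nski \cite{Pel}. The new point is that this operator, though not onto, can take the place of the missing separable quotient, provided that the Rademacher functions are arranged in a chain of uncountable cofinality.

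Section 2 fixes the terminology and states the results we quote. Section 3 contains the chain rule. In Section 4 we apply it to two particular outer maps. The first gives the theorem on spaces containing $\ell_1(\kappa)$, and the second shows that this theorem has no converse. The last section describes the Lipschitz quotients of $\ell_\infty$ and constructs an open Lipschitz retraction onto $c_0$.

\section{Preliminaries}

All metric spaces are nonempty and all normed spaces are real. We write $B(x,r)$ for an open ball and $t^+=\max\{t,0\}$. A product of two metric spaces carries the sum of the two metrics. A map is nonexpansive if it is $1$-Lipschitz. The density of a space is the least cardinality of a dense subset, and $\mathfrak c=2^{\aleph_0}$.

\begin{df}
Let $f:X\to Y$ be a map between metric spaces.

(i) $f$ is open at linear rate $c>0$ if
\[
B(f(x),cr)\subset f(B(x,r))\quad\text{for all }x\in X\text{ and all }r>0.
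\]

(ii) $f$ is a Lipschitz quotient map if it is Lipschitz and open at some linear rate.

(iii) $f$ is a metric quotient map if it is nonexpansive and open at rate $1$, that is, if $f(B(x,r))=B(f(x),r)$ for all $x$ and $r$.

In cases (ii) and (iii), $Y$ is called a Lipschitz quotient, respectively a metric quotient, of $X$.
\end{df}

These notions are global, and each of them forces $f$ to be onto. Under composition, the rates of openness multiply.

A metric space is \emph{quasiconvex} if, for some $Q\geq1$, any two points $y,y'$ are joined by a curve of length at most $Qd(y,y')$. It is a \emph{length space} if this holds for every $Q>1$. In a length space, whenever $l>d(y,y')$, there is a nonexpansive curve from $y$ to $y'$ defined on $[0,l]$.

An \emph{$\mathbb R$-tree} is a metric space in which any two points $s,s'$ are joined by a unique arc $[s,s']$, this arc being isometric to an interval. The class of $\mathbb R$-trees is stable under gluing intervals at one endpoint, under increasing unions and under completion (see \cite{Chi}). If $[p,s]\cap[p,s']$ has length $m$, and $w\in[p,s]$, $w'\in[p,s']$ lie at distances $a,a'$ from $p$, then
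\begin{equation}\label{tree}
d(w,w')=\max\{|a-a'|,\ a+a'-2m\}.
\end{equation}

A metric space $W$ is \emph{injective} if every nonexpansive map into $W$ from a subset of a metric space has a nonexpansive extension to the whole space. We shall use two classical extension theorems.

\begin{thm}\label{ext}
(i) (\cite{AP}, \cite{Kirk}) Every complete $\mathbb R$-tree is injective.

(ii) (\cite{Goo}, \cite{Nac}) Let $\mu$ be a probability measure. Every bounded linear operator from a linear subspace of a normed space $X$ into $L_\infty(\mu)$ extends to a linear operator on $X$ with the same norm.
\end{thm}

\section{Linear openness of transfinite compositions}

We begin with the Lyusternik iteration, in the form that turns approximate solvability into openness. The statement is classical (compare \cite{Iof} and the proof of the main theorem of \cite{DS}). We give the proof because we need a global version with the exact constant.

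\begin{lm}\label{iter}
Let $X$ be a complete metric space, $Y$ a metric space, $f:X\to Y$ a continuous map, $C>0$ and $\theta\in[0,1)$. Assume that for all $x\in X$, $y\in Y$ and $\varepsilon>0$ there is $x'\in X$ with
\begin{equation}\label{step}
d(x,x')\leq C\,d(f(x),y)+\varepsilon,\qquad d(f(x'),y)\leq\theta\, d(f(x),y)+\varepsilon.
\end{equation}
Then $f$ is open at linear rate $(1-\theta)/C$.
\end{lm}

\noindent\textbf{Proof.} Fix $x_0$, $r$ and $y$ with $\delta_0:=d(f(x_0),y)<(1-\theta)r/C$. Choose $\eta>0$ so small that
\[
\frac{C(\delta_0+\eta)}{1-\theta}+\eta<r.
\]
Given $x_n$, obtain $x_{n+1}$ from (\ref{step}) with $\varepsilon=2^{-n-1}\eta$, and put $\delta_n:=d(f(x_n),y)$. Adding the inequalities $\delta_{n+1}\leq\theta\delta_n+2^{-n-1}\eta$, we get
\[
(1-\theta)\sum_{n=0}^{N}\delta_n\leq\delta_0+\eta\quad\text{for every }N.
\]
Hence $\delta_n\to0$ and $\sum_n d(x_n,x_{n+1})<r$. Thus $(x_n)$ converges to a point $x\in B(x_0,r)$, and $f(x)=y$ by continuity.\hfill$\square$

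\bigskip

The chain rule comes next. Assumption (iii) is the Lipschitz condition on the outer maps. Assumption (iv) is a covering condition in their second variable, imposed on the family as a whole.

\begin{thm}\label{chain}
Let $X$ be a Banach space, $Z$ a normed space, $A:X\to Z$ a bounded linear operator, $W$ an injective metric space, $\lambda$ an ordinal and $C>0$. For each $\alpha<\lambda$, let $Z_\alpha,V_\alpha$ be linear subspaces of $Z$ and let $G_\alpha:W\times V_\alpha\to W$ be a map. Assume that:

(i) $Z_\beta+V_\beta\subset Z_\alpha$ whenever $\beta<\alpha<\lambda$;

(ii) $\|z+v\|=\|z\|+\|v\|$ for all $z\in Z_\alpha$ and $v\in V_\alpha$;

(iii) $G_\alpha$ is nonexpansive and $G_\alpha(s,0)=s$ for all $s\in W$;

(iv) there are dense sets $D\subset X$ and $P\subset W$ with the following property. For all $x\in D$ and $p\in P$ there is $\alpha<\lambda$ such that $Ax\in Z_\alpha$ and such that, for every $s\in W$, some $u\in X$ satisfies
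\[
Au\in V_\alpha,\qquad \|u\|\leq C\,d(s,p),\qquad G_\alpha(s,Au)=p.
\]

Then there is a nonexpansive map $\Phi:Z\to W$ with
\begin{equation}\label{comp}
\Phi(z+v)=G_\alpha(\Phi(z),v)\quad\text{for all }\alpha<\lambda,\ z\in Z_\alpha,\ v\in V_\alpha.
\end{equation}
For any such $\Phi$, the map $H:=\Phi\circ A$ is $\|A\|$-Lipschitz and open at linear rate $1/C$.
\end{thm}

\noindent\textbf{Proof.} We define, by transfinite recursion, nonexpansive maps $\Phi_\alpha:Z_\alpha+V_\alpha\to W$, each extending the previous ones. Suppose that $\Phi_\beta$ is defined for all $\beta<\alpha$. By (i), the union of these maps is a nonexpansive map on a subset of $Z_\alpha$. Since $W$ is injective, it has a nonexpansive extension $\Psi_\alpha:Z_\alpha\to W$. (For $\alpha=0$, take a constant map.) By (ii), the sum $Z_\alpha+V_\alpha$ is direct, so we may put
\[
\Phi_\alpha(z+v):=G_\alpha(\Psi_\alpha(z),v),\qquad z\in Z_\alpha,\ v\in V_\alpha.
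\]
By (iii), $\Phi_\alpha$ extends $\Psi_\alpha$. By (iii) and (ii),
\[
d(\Phi_\alpha(z+v),\Phi_\alpha(z'+v'))\leq\|z-z'\|+\|v-v'\|=\|(z+v)-(z'+v')\|.
\]
This completes the recursion. Any nonexpansive extension to $Z$ of the union of all the $\Phi_\alpha$ satisfies (\ref{comp}).

The map $H$ is clearly $\|A\|$-Lipschitz. To prove that it is open, fix $x\in X$, $w\in W$ and $\eta>0$. Choose $\widetilde x\in D$ and $p\in P$ with $\|x-\widetilde x\|<\eta$ and $d(w,p)<\eta$. Take the ordinal $\alpha$ given by (iv) for $\widetilde x$ and $p$, and then the vector $u$ corresponding to $s=H(\widetilde x)$. For $x':=\widetilde x+u$, relation (\ref{comp}) gives
\[
H(x')=\Phi(A\widetilde x+Au)=G_\alpha(H(\widetilde x),Au)=p.
\]
Therefore $d(H(x'),w)<\eta$ and
\[
\|x'-x\|\leq\eta+C\,d(H(\widetilde x),p)\leq C\,d(H(x),w)+(1+C+C\|A\|)\eta.
\]
As $\eta$ is arbitrary, Lemma \ref{iter} applies with $\theta=0$.\hfill$\square$

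\bigskip

The space $c_0$ is not injective, so one more map has to be added to the composition. For separable geodesic spaces the next lemma is in \cite{JLPS}. Coverings of general length spaces by trees are studied in \cite{BP}. We include the argument in order to keep track of the density.

\begin{lm}\label{cover}
Let $\kappa$ be an infinite cardinal and $Y$ a complete length space of density at most $\kappa$. Then there are a complete $\mathbb R$-tree $W$ of density at most $\kappa$ and a metric quotient map $\pi:W\to Y$.
\end{lm}

\noindent\textbf{Proof.} Let $E\subset Y$ be dense, with $|E|\leq\kappa$. Let $W_0$ be a single point, mapped anywhere by $\pi$. Suppose we have an $\mathbb R$-tree $W_n$, a dense set $D_n\subset W_n$ with $|D_n|\leq\kappa$, and a nonexpansive map $\pi:W_n\to Y$. For every $s\in D_n$, $b\in E$ and integer $k\geq1$, glue to $W_n$, at the point $s$, an interval of length $d(\pi(s),b)+1/k$. On this interval, define $\pi$ as a nonexpansive curve from $\pi(s)$ to $b$. The result is an $\mathbb R$-tree $W_{n+1}$ of density at most $\kappa$ containing $W_n$ isometrically. The extended map is nonexpansive, because distances add up along arcs.

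Let $W$ be the completion of $\bigcup_nW_n$. It has density at most $\kappa$, and $\pi$ extends to it since $Y$ is complete. Given $s\in W$, $y\in Y$ and $\eta>0$, take $\widetilde s\in\bigcup_nD_n$ and $b\in E$ within $\eta$ of $s$ and $y$, respectively, and take $k>1/\eta$. The free end $s'$ of the interval attached for $(\widetilde s,b,k)$ satisfies
\[
d(\pi(s'),y)\leq\eta,\qquad d(s,s')\leq d(\pi(s),y)+4\eta.
\]
Lemma \ref{iter}, with $C=1$ and $\theta=0$, shows that $\pi$ is open at rate $1$.\hfill$\square$

\section{Consequences}

We consider two kinds of outer maps. The first moves all the points of a tree towards a fixed point.

\begin{lm}\label{slide}
Let $W$ be an $\mathbb R$-tree and $p\in W$. For $s\in W$ and $t\in\mathbb R$, let $g_p(s,t)$ be the point of $[p,s]$ at distance $(d(p,s)-|t|)^+$ from $p$. Then $g_p:W\times\mathbb R\to W$ is nonexpansive, $g_p(s,0)=s$ and $g_p(s,d(s,p))=p$.
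\end{lm}

\noindent\textbf{Proof.} The two identities, and the nonexpansiveness in $t$, follow from the definition. Fix $t,s,s'$, and put $h=d(p,s)$, $h'=d(p,s')$, $a=(h-|t|)^+$ and $a'=(h'-|t|)^+$. Then $|a-a'|\leq|h-h'|$ and $a+a'\leq h+h'$. Applying (\ref{tree}) to both pairs of points gives $d(g_p(s,t),g_p(s',t))\leq d(s,s')$.\hfill$\square$

\bigskip

This leads to the main result.

\begin{thm}\label{main}
Let $\kappa$ be an uncountable cardinal and $K\geq1$. Let $X$ be a Banach space containing a family $(e_i)_{i\in I}$, with $|I|=\kappa$, such that
\begin{equation}\label{l1}
\frac1K\sum_i|a_i|\leq\Big\|\sum_ia_ie_i\Big\|\leq\sum_i|a_i|
\end{equation}
for all finitely supported $(a_i)$. Then, for every complete length space $Y$ of density at most $\kappa$, there is a $K$-Lipschitz map from $X$ onto $Y$ which is open at linear rate $1$.
\end{thm}

\noindent\textbf{Proof.} Take $W$ and $\pi$ from Lemma \ref{cover}, and let $P=\{p_\gamma\mid\gamma<\kappa\}$ be dense in $W$. By Theorem \ref{ext} (i), $W$ is injective.

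Let $\lambda$ be the ordinal product $\kappa\cdot\omega_1$. Its elements are written uniquely as
\[
\alpha=\kappa\cdot\xi+\gamma,\qquad \xi<\omega_1,\ \gamma<\kappa.
\]
Since $\kappa$ is uncountable, $|\lambda|=\kappa$, and we may assume that $I=\lambda$. Every countable subset of $\lambda$ lies below $\kappa\cdot\xi$ for some $\xi<\omega_1$.

Equip $\{-1,1\}^\lambda$ with the product $\sigma$-algebra and the symmetric product probability $\mu$. Let $r_\alpha$ be the coordinate functions and put $Z:=L_\infty(\mu)$. Since $\|\sum a_\alpha r_\alpha\|_\infty\leq\sum|a_\alpha|$, relation (\ref{l1}) and Theorem \ref{ext} (ii) give a linear operator $A:X\to Z$ with
\[
\|A\|\leq K,\qquad Ae_\alpha=r_\alpha\quad\text{for all }\alpha<\lambda.
\]
Let $Z_\alpha$ consist of the elements of $Z$ having a representative which is measurable with respect to the $\sigma$-algebra generated by $\{r_\beta\mid\beta<\alpha\}$. Put $V_\alpha:=\mathbb Rr_\alpha$ and
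\[
G_\alpha(s,tr_\alpha):=g_{p_\gamma}(s,t)\quad\text{for }\alpha=\kappa\cdot\xi+\gamma.
\]

We check the assumptions of Theorem \ref{chain}. Assumption (i) is clear, and (iii) follows from Lemma \ref{slide}.

For (ii), let $z\in Z_\alpha$, $t\in\mathbb R$ and $\eta>0$. For some sign $\sigma$, the set $\{\sigma z>\|z\|_\infty-\eta\}$ has positive measure. This set is independent of $r_\alpha$, so it has a subset of positive measure on which $\sigma tr_\alpha=|t|$. Hence $\|z+tr_\alpha\|_\infty\geq\|z\|_\infty+|t|-\eta$. Letting $\eta\to0$ proves (ii).

For (iv), take $D=X$ and $C=1$, and fix $x\in X$ and $p_\gamma\in P$. Every set in the product $\sigma$-algebra belongs to the $\sigma$-algebra generated by countably many coordinates. Apply this to the sets $\{Ax>q\}$, $q\in\mathbb Q$, for a representative of $Ax$. We find $\xi<\omega_1$ with $Ax\in Z_{\kappa\cdot\xi}$. Put $\alpha:=\kappa\cdot\xi+\gamma$, so that $Ax\in Z_\alpha$. For $s\in W$, the vector $u:=d(s,p_\gamma)e_\alpha$ satisfies $Au\in V_\alpha$, $\|u\|\leq d(s,p_\gamma)$ and, by Lemma \ref{slide}, $G_\alpha(s,Au)=p_\gamma$.

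Theorem \ref{chain} now provides a $K$-Lipschitz map $H:X\to W$ which is open at rate $1$. The required map is $\pi\circ H$.\hfill$\square$

\begin{cor}\label{almost}
Let $\kappa$ be uncountable, and let the Banach space $X$ contain an isomorphic copy of $\ell_1(\kappa)$. Then, for every $\varepsilon>0$ and every complete length space $Y$ of density at most $\kappa$, there is a $(1+\varepsilon)$-Lipschitz map from $X$ onto $Y$ which is open at rate $1$.
\end{cor}

\noindent\textbf{Proof.} We repeat the distortion argument of James \cite{Jam} to obtain (\ref{l1}) with $K$ close to $1$. Let $S:\ell_1(\kappa)\to X$ be an isomorphic embedding. For $J\subset\kappa$ with $|J|<\kappa$, let $m(J)$ be the infimum of $\|Sa\|$ over the finitely supported unit vectors $a$ vanishing on $J$. Put $m:=\sup_Jm(J)\in(0,\infty)$.

Given $\eta>0$, fix $J_0$ with $m(J_0)>m/(1+\eta)$. Choose recursively unit vectors $a^i$, $i<\kappa$, with pairwise disjoint finite supports outside $J_0$ and with $\|Sa^i\|<(1+\eta)m$. This is possible because fewer than $\kappa$ coordinates are excluded at each step. The vectors $e_i:=Sa^i/((1+\eta)m)$ satisfy (\ref{l1}) with $K=(1+\eta)^2$, and Theorem \ref{main} applies.\hfill$\square$

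\bigskip

The second outer map lets its second variable select the point towards which the tree moves. It shows that the converse of Corollary \ref{almost} fails for every uncountable $\kappa$.

\begin{thm}\label{noconv}
Let $\kappa$ be an infinite cardinal, let $V$ be $c_0(\kappa)$ or $\ell_2(\kappa)$, and let $X$ be the $\ell_1$-sum of countably many copies of $V$. Then $X$ contains no isomorphic copy of $\ell_1(\omega_1)$. Nevertheless, every complete length space of density at most $\kappa$ is the image of $X$ under a nonexpansive map which is open at rate $1/2$.
\end{thm}

\noindent\textbf{Proof.} Suppose that a bounded family $(x_i)_{i<\omega_1}$ satisfies $\|\sum a_ix_i\|\geq c\sum|a_i|$ with $c>0$. For some $N$, infinitely many $x_i$ lie within $c/2$ of their projections on the first $N$ summands. These projections satisfy the same estimate with $c/2$. So $\ell_1$ embeds into $V^N$, which is isomorphic to $V$, and this is impossible.

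For the second assertion, take $W$, $\pi$ and $P=\{p_\gamma\mid\gamma<\kappa\}$ as in the proof of Theorem \ref{main}. For $v\in V$ put
\[
t_\gamma(v):=\tfrac12\Big(v_\gamma-\sup_{\delta\neq\gamma}v_\delta\Big)^+.
\]
Each $t_\gamma$ is nonexpansive, and for a given $v$ at most one of them is positive. Define $G(s,v):=g_{p_\gamma}(s,t_\gamma(v))$ if $t_\gamma(v)>0$, and $G(s,v):=s$ if there is no such $\gamma$.

We claim that $G$ is nonexpansive. Take $(s,v)$ and $(s',v')$. If there is $\gamma$ with $t_\delta(v)=t_\delta(v')=0$ for all $\delta\neq\gamma$, the estimate follows from Lemma \ref{slide}. Otherwise $t_\gamma(v)>0$ and $t_\delta(v')>0$ for some $\gamma\neq\delta$. In that case
\[
t_\gamma(v)+t_\delta(v')\leq\tfrac12(v_\gamma-v_\delta+v'_\delta-v'_\gamma)\leq\|v-v'\|,
\]
and therefore
\[
d(G(s,v),G(s',v'))\leq t_\gamma(v)+d(s,s')+t_\delta(v')\leq d(s,s')+\|v-v'\|.
\]
Moreover, $G(s,0)=s$. If $v$ is $2d(s,p_\gamma)$ times the $\gamma$-th unit vector, then $G(s,v)=p_\gamma$.

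Apply Theorem \ref{chain} with $Z=X$, $A$ the identity, $\lambda=\omega$ and $C=2$. Here $V_n$ is the $n$-th summand, $Z_n$ is the sum of the preceding summands, $G_n=G$ and $D=\bigcup_nZ_n$. Composing the resulting map with $\pi$ ends the proof.\hfill$\square$

\begin{rmk}
{\upshape In Theorem \ref{main}, uncountability ensures that the subspaces $Z_\alpha$ exhaust $Z$. With only a sequence of Rademacher functions, their union is not even dense in $L_\infty(\mu)$. We do not know whether every nonseparable Banach space containing $\ell_1$ has all the separable Banach spaces as Lipschitz quotients. After \cite{JLPS} and Corollary \ref{almost}, this question remains only for spaces which contain no copy of $\ell_1(\omega_1)$ and have no separable linear quotient containing $\ell_1$.}
\end{rmk}

\section{Applications}

\subsection{The Lipschitz quotients of $\ell_\infty$}

For the spaces $\ell_\infty(\Gamma)$, the sufficient condition of Theorem \ref{main} matches the obvious necessary conditions.

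\begin{thm}\label{class}
Let $\Gamma$ be an infinite set, let $X$ be $\ell_\infty(\Gamma)$ or $\ell_\infty(\Gamma)/c_0(\Gamma)$, and let $Y$ be a metric space.

(i) $Y$ is a metric quotient of $X$ if and only if it is a complete length space of density at most $2^{|\Gamma|}$.

(ii) $Y$ is a Lipschitz quotient of $X$ if and only if it is complete, quasiconvex and of density at most $2^{|\Gamma|}$.
\end{thm}

\noindent\textbf{Proof.} By a theorem of Hausdorff \cite{Hau}, there is a family of $2^{|\Gamma|}$ subsets of $\Gamma$ which is independent, in the following sense: the intersection of finitely many distinct members, each possibly replaced by its complement, is always infinite. To each member associate the function equal to $1$ on it and to $-1$ elsewhere. These functions satisfy (\ref{l1}) with $K=1$, both in $\ell_\infty(\Gamma)$ and modulo $c_0(\Gamma)$. Theorem \ref{main} then gives the sufficiency in (i).

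If $Y$ is as in (ii), its induced length metric is bi-Lipschitz equivalent to the original metric. It makes $Y$ a complete length space of the same density, so the sufficiency in (ii) follows from (i).

Conversely, let $f:X\to Y$ be $L$-Lipschitz and open at rate $c$. Then $|Y|\leq|X|\leq2^{|\Gamma|}$. A sequence with $d(y_n,y_{n+1})<2^{-n}$ can be written as $y_n=f(x_n)$ with $\|x_n-x_{n+1}\|<2^{-n}/c$, so it converges. Hence $Y$ is complete. Finally, if $d(y,y')<r$, there are preimages $x,x'$ of $y,y'$ with $\|x-x'\|<r/c$. The image of the segment $[x,x']$ joins $y$ to $y'$ and has length at most $Lr/c$. Thus $Y$ is quasiconvex, and it is a length space when $L=c=1$.\hfill$\square$

\bigskip

Taking $\Gamma=\mathbb N$, we obtain the answer to the question of the Introduction.

\begin{cor}\label{c0}
A Banach space $Y$ is a Lipschitz quotient of $\ell_\infty$ if and only if its density is at most $\mathfrak c$. In this case there is $f:\ell_\infty\to Y$ such that
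\[
f(B(x,r))=B(f(x),r)\quad\text{for all }x\in\ell_\infty\text{ and }r>0.
\]
In particular, this holds for $Y=c_0$, $\ell_1$, $C[0,1]$ and $\ell_1(\mathfrak c)$.
\end{cor}

The space $\ell_\infty$ has the Grothendieck property and $c_0$ does not, so this property does not pass to Lipschitz quotients. By Corollary \ref{almost}, every Banach space of density at most $\mathfrak c$ is also a Lipschitz quotient of any Banach space containing $\ell_\infty$. Examples are $L_\infty[0,1]$ and the space of bounded operators on $\ell_2$.

\subsection{Open retractions}

We finish by prescribing the quotient map on a subspace. Here the corrections do disturb the other term, and a loss of the type found in \cite{DS} reappears. The estimate below is the global form of the Lyusternik--Graves Theorem.

\begin{thm}\label{presc}
Let $X,Y$ be Banach spaces and $X_0\subset X$ a closed linear subspace. Assume that $X/X_0$ contains a family satisfying (\ref{l1}), of uncountable cardinality $\kappa$, and that $Y$ has density at most $\kappa$. Let $g:X\to Y$ be $M$-Lipschitz and let $L>M$. Then there is a map $R:X\to Y$ which agrees with $g$ on $X_0$, is $(KL+M)$-Lipschitz, and is open at linear rate $L-M$.
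\end{thm}

\noindent\textbf{Proof.} Apply Theorem \ref{main} to $X/X_0$ and compose with the canonical map $X\to X/X_0$, which is a metric quotient map. After subtracting a constant, we get a $K$-Lipschitz map $f:X\to Y$ which is open at rate $1$ and vanishes on $X_0$. Put $R:=g+Lf$. Only the openness of $R$ needs a proof.

Take $x\in X$, $y\in Y$ and $\eta>0$, and write $\delta:=\|y-R(x)\|$. There is $x'\in X$ with
\[
f(x')=f(x)+L^{-1}(y-R(x)),\qquad \|x'-x\|\leq\delta/L+\eta.
\]
Then $R(x')-y=g(x')-g(x)$, so $\|R(x')-y\|\leq(M/L)\delta+M\eta$. Lemma \ref{iter}, with $C=1/L$ and $\theta=M/L$, gives the rate $L-M$.\hfill$\square$

\bigskip

There is no bounded linear projection of $\ell_\infty$ onto $c_0$ (Phillips \cite{Phi}). Such a projection would be both a Lipschitz retraction and a Lipschitz quotient map. These two properties can nevertheless be realized by a single nonlinear map.

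\begin{cor}
For every $L>2$ there is an $(L+2)$-Lipschitz retraction of $\ell_\infty$ onto $c_0$ which is open at linear rate $L-2$.
\end{cor}

\noindent\textbf{Proof.} Lindenstrauss's retraction \cite{Lin}, given by
\[
g(x)_n:=\operatorname{sgn}(x_n)\Big(|x_n|-\limsup_k|x_k|\Big)^+,
\]
maps $\ell_\infty$ into $c_0$, is the identity on $c_0$ and is $2$-Lipschitz. By the proof of Theorem \ref{class}, $\ell_\infty/c_0$ contains a family of cardinality $\mathfrak c$ satisfying (\ref{l1}) with $K=1$. Apply Theorem \ref{presc} with $X=\ell_\infty$, $X_0=Y=c_0$ and $M=2$.\hfill$\square$

\end{document}
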